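# On the non-relativistic limit of Dirac operators with arbitrary point interactions: existence for almost every mass and loss of unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gesztesy–Šeba realizations $D^c_{X,\alpha}$ of the Dirac expression on a half-line are always self-adjoint, while their Schrödinger counterparts $H_{X,\alpha}$ need not be. The limit $c\to\infty$ has been known only when $H_{X,\alpha}$ is self-adjoint. We remove this hypothesis. For all $X$ and $\alpha$ the limit exists for almost every mass. It is a contraction semigroup that need not be unitary, and the lost probability passes into the "small" component of the spinor. The existence theorem is abstract. It also covers arbitrary locally bounded potentials acting on the large component in $\mathbb R^3$, where it recovers Nelson's Feynman integral. In one dimension we give a necessary and sufficient condition for convergence at a given mass and compute the boundary condition selected at infinity. We also characterize norm resolvent convergence. Finally, we show that the usual Dirac operator with electrostatic potential $-|x|^\kappa$, $\kappa>2$, has a non-unitary limit.

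## 1. Introduction

Point interactions supply many quantum Hamiltonians that can be analysed explicitly [2]. In one dimension they have a non-relativistic and a relativistic version, which should agree as the velocity of light $c$ tends to infinity. We study this limit when the non-relativistic Hamiltonian does not determine a dynamics.

Let $0=x_0<x_1<\dots$, $x_n\to\ell\le\infty$, $X=\{x_n\}_1^\infty$, $d_n=x_n-x_{n-1}$ and $\alpha=\{\alpha_n\}\subset\mathbb R$. The operator $H_{X,\alpha}$ in $L^2(0,\ell)$ is the closure of $-d^2/dx^2$ on compactly supported continuous functions with
$$u'(0)=0,\qquad u'(x_n+)-u'(x_n-)=\alpha_nu(x_n).$$
Its relativistic version $D^c_{X,\alpha}$, introduced by Gesztesy and Šeba [12], is the realization of
$$D^c=\begin{pmatrix}c^2/2&-ic\,\frac d{dx}\\-ic\,\frac d{dx}&-c^2/2\end{pmatrix}$$
with $f_1$ continuous, $f_2(0)=0$ and $f_2(x_n+)-f_2(x_n-)=-i\alpha_nf_1(x_n)/c$. In the companion family $D^c_{X,\beta}$, the component $f_2$ is continuous and $f_1$ jumps by $i\beta_ncf_2(x_n)$.

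Carlone, Malamud and Posilicano [5] showed that for $\ell=\infty$ the operator $D^c_{X,\alpha}$ is always self-adjoint. They also proved that
$$\operatorname*{s-lim}_{c\to\infty}\,(D^c_{X,\alpha}-c^2/2-z)^{-1}=(H_{X,\alpha}-z)^{-1}\oplus0\tag{1.1}$$
*provided that $H_{X,\alpha}$ is self-adjoint*. This is a real restriction. For example, $H_{X,\alpha}$ has deficiency indices $(1,1)$ when $d_n=1/n$ and $\alpha_n=-2n-1$ [19].

The same mismatch occurs for ordinary potentials. A Dirac operator is essentially self-adjoint however its potential behaves at infinity [6], but $-\Delta-|x|^4$ is not. Thus there is one unitary dynamics for each finite $c$, and a family of candidates at $c=\infty$. Three problems arise.

- (a) Does the limit exist when the Schrödinger operator is not self-adjoint?
- (b) Which boundary condition at infinity does it select, and is it unitary?
- (c) When is the convergence uniform?

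Our answer to (a) needs no assumption on $X$ or $\alpha$. *The limit exists for almost every mass*, or equivalently for the strengths $g\alpha$ with almost every $g\in\mathbb R$. More precisely, there is then a maximal accumulative extension $H$ of the Schrödinger operator such that
$$P_+e^{-it(D^c-c^2/2)}\binom f0\longrightarrow e^{-itH}f\quad\text{in norm},\qquad t\ge0,$$
where $P_+$ projects onto the upper component. This follows from Theorem 4.2, which applies to an arbitrary self-adjoint block operator with the relativistic scaling, and hence in any dimension.

In one dimension we solve (a) and (b) for each individual mass. Suppose that $H_{X,\alpha}$ is not self-adjoint. Let $u_1,u_2$ be real zero-energy solutions with Wronskian $1$, and put
$$\mathsf B(x)=\Big(\int_0^xu_j'u_k'\,dy\Big)_{j,k=1,2}.\tag{1.2}$$
*The limit exists if and only if $\mathsf B(x)/\operatorname{tr}\mathsf B(x)$ converges as $x\to\ell$. It is unitary if and only if the limiting matrix is singular.* That matrix also gives the boundary condition (Theorem 5.1).

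In the example from [19] the limit exists and is not unitary. So (1.1) fails there for every self-adjoint extension of $H_{X,\alpha}$. At an exceptional mass, every generalized resolvent of $H_{X,\alpha}$ can be a cluster point (Theorem 5.6).

Problem (c) is answered by a dichotomy (Theorem 4.5). Either the resolvent is holomorphic in $1/c$, or it has no norm limit along any sequence. A single a priori estimate decides which.

The convergence results known to us either have a self-adjoint Schrödinger operator from the outset [4, 5, 11, 12, 14, 15, 21], or reach a prescribed realization by adjusting a boundary condition of the Dirac operator [3, 10, 13]. Here the Dirac operator has no boundary condition at infinity to adjust.

Our starting point is that, in suitable variables, a finite $c$ acts exactly as a *complex mass* $m+z/(2c^2)$. Several tools come from earlier work.

- The rescaling of the small component goes back to [11].
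- The two-parameter resolvent is a structured resolvent in the sense of [1].
- Applying Fatou's theorem in the mass is Nelson's idea [17], used by him to define the Feynman integral.
- In Section 5 we rescale canonical systems as in Kasahara [16] and Eichinger, Lukić and Simanek [9]. The equivalence between normal limits of a Weyl function and convergence of the averaged Hamiltonian is found in [9].

Two limitations should be noted. In higher dimensions we have no explicit criterion for an individual mass. Also, an electrostatic potential acts on both components and is not covered by Theorem 4.2. We treat such potentials only under regularity assumptions (Theorem 6.1).

The paper is organized as follows. Section 2 collects the tools. Section 3 introduces the abstract Dirac operators and their realizations. Section 4 contains the general limit theorems. Section 5 treats Gesztesy–Šeba realizations, and Section 6 electrostatic potentials.

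**Notations.** Hilbert spaces are separable, and inner products are linear in the first argument. We put $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, $e_1=(1,0)^\top$ and $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$. The *slope* of $\xi\in\mathbb C^2\setminus\{0\}$ is $\xi_2/\xi_1$. By $\widehat{\mathbb C}_+$ we denote $\mathbb C_+\cup\mathbb R\cup\{\infty\}$. The space $\mathcal N$ consists of the holomorphic maps $\mathbb C_+\to\widehat{\mathbb C}_+$, including the constants, with locally uniform convergence in the chordal metric.

## 2. Preliminaries

### 2.1. Accumulative operators and boundary values

A densely defined operator $H$ is *maximal accumulative* if $\mathbb C_+\subset\rho(H)$ and $\|(H-z)^{-1}\|\le1/\operatorname{Im}z$ there. Equivalently, $e^{-itH}$, $t\ge0$, is a strongly continuous contraction semigroup.

We use two classical theorems.

- (Fatou) A bounded holomorphic function on $\mathbb C_+$ with values in a Hilbert space has a non-tangential limit in norm at almost every real point [20, Ch. V, §2].
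- (Lindelöf) If $q\in\mathcal N$ has a limit along one ray in $\mathbb C_+$ ending at a real point, then it has the same non-tangential limit there.

**Lemma 2.1.** *Let $A_c$ be self-adjoint in $\mathfrak H_+\oplus\mathfrak H_-$, and let $H$ be maximal accumulative in $\mathfrak H_+$. Assume that, as $c\to\infty$,*
$$P_+(A_c-z)^{-1}f\to(H-z)^{-1}f,\qquad f\in\mathfrak H_+,\ z\in\mathbb C_+,$$
*in norm (weakly). Then $P_+e^{-itA_c}f\to e^{-itH}f$ in norm (weakly), locally uniformly in $t\ge0$.*

*Proof.* For $y>0$ put $f_c=-iy(A_c-iy)^{-1}f$. By the spectral theorem, $\|A_cf_c\|\le y\|f\|$ and
$$\|f_c-f\|^2=\|f\|^2-y\operatorname{Im}((A_c-iy)^{-1}f,f)\longrightarrow\|f\|^2-y\operatorname{Im}((H-iy)^{-1}f,f).$$
The last expression tends to $0$ as $y\to\infty$. Hence the bounded functions $\varphi_c(t)=P_+e^{-itA_c}f$ satisfy
$$\lim_{h\to0}\limsup_{c\to\infty}\sup_{|t-s|\le h}\|\varphi_c(t)-\varphi_c(s)\|=0.\tag{2.1}$$
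By assumption, $\int_0^\infty\rho\,\varphi_c\,dt\to\int_0^\infty\rho\,e^{-itH}f\,dt$ for $\rho(t)=e^{izt}$, $z\in\mathbb C_+$. These functions span a dense subspace of $L^1(\mathbb R_+)$, so the same holds for all $\rho\in L^1$. Take for $\rho$ the normalized indicator of $[t,t+h]$ and use (2.1). ∎

### 2.2. Canonical systems and Weyl functions

The facts below can be found in [18, Chs. 2, 3, 5]. Let $\mathsf H(x)\ge0$ be a real $2\times2$ matrix function, locally integrable on $[0,\ell)$, with positive trace. Consider
$$JC'=z\mathsf HC.\tag{2.2}$$
If $\mathsf H>0$ almost everywhere, then (2.2) with a real boundary condition at $0$ defines a self-adjoint operator in $L^2(\mathsf H)$ exactly when $\int_0^\ell\operatorname{tr}\mathsf H=\infty$.

Whenever this integral diverges and $z\in\mathbb C_+$, there is exactly one solution, up to a factor, with $\int_0^\ell C^*\mathsf HC<\infty$. This is the Weyl solution. Its slope at $0$ is the Weyl function $q_{\mathsf H}\in\mathcal N$, and
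$$\operatorname{Im}(\overline{C_1}C_2)(x)=\operatorname{Im}z\int_x^\ell C^*\mathsf HC.\tag{2.3}$$

A change of variable, which does not affect $q_{\mathsf H}$, normalizes $\mathsf H$ so that $\ell=\infty$ and $\operatorname{tr}\mathsf H=1$. The primitive of the normalized Hamiltonian is the curve $x\mapsto\int_0^x\mathsf H$ parametrized by its trace. It is $1$-Lipschitz. Let $\mathbb H$ be the set of normalized Hamiltonians, with locally uniform convergence of primitives.

**Theorem 2.2** (de Branges). *The space $\mathbb H$ is compact and metrizable, and $\mathsf H\mapsto q_{\mathsf H}$ is a homeomorphism of $\mathbb H$ onto $\mathcal N$. Solutions of (2.2) depend continuously on $\mathsf H\in\mathbb H$ and $C(0)$, locally uniformly in $x$.*

A constant Hamiltonian $\mathsf G\in\mathbb H$ has a constant Weyl function $\tau(\mathsf G)$. It is the root in $\widehat{\mathbb C}_+$ of
$$\mathsf G_{11}+2\mathsf G_{12}\tau+\mathsf G_{22}\tau^2=0,\tag{2.4}$$
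with $\tau=\infty$ if $\mathsf G_{22}=0$. Every point of $\widehat{\mathbb C}_+$ arises in this way, and $\tau(\mathsf G)\in\mathbb R\cup\{\infty\}$ if and only if $\det\mathsf G=0$.

## 3. Dirac operators and the two-parameter resolvent

### 3.1. The abstract setting

Let $K$ be any self-adjoint operator in $\mathfrak H=\mathfrak H_+\oplus\mathfrak H_-$, and let $P_\pm$ be the projections onto the summands. For $m,c>0$ put
$$K_m=K-2mP_-,\qquad S_c=P_++cP_-,\qquad\mathcal D_{m,c}=S_cK_mS_c .$$
The self-adjoint operator $\mathcal D_{m,c}$ is the *Dirac operator* of mass $m$, with the rest energy subtracted. The *Schrödinger operator* $H_m$ in $\mathfrak H_+$ is defined by
$$H_mu=h\iff K_m(u,w)=(h,0)\ \text{ for some }w\in\mathfrak H_-.$$
We always assume the following non-degeneracy condition.

**(A)** For each $m>0$, $\operatorname{dom}H_m$ is dense in $\mathfrak H_+$ and $\ker K_m\cap\mathfrak H_-=\{0\}$.

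The relation $H_m$ is symmetric because $K_m$ is. Being densely defined, it is an operator.

**Lemma 3.1.** *For $z,\omega\in\mathbb C_+$ the operator $G(z,\omega)=(K-zP_+-\omega P_-)^{-1}$ is bounded and holomorphic, and*
$$(\mathcal D_{m,c}-z)^{-1}=S_c^{-1}\,G(z,\,2m+z/c^2)\,S_c^{-1}.\tag{3.1}$$
*Its compression $N(z,\omega)=P_+G(z,\omega)\upharpoonright\mathfrak H_+$ satisfies*
$$\|N(z,\omega)\|\le\frac1{\operatorname{Im}z},\qquad N(z,\omega)-N(z',\omega)=(z-z')N(z,\omega)N(z',\omega).\tag{3.2}$$

*Proof.* If $F=(K-zP_+-\omega P_-)Y$, then
$$\operatorname{Im}(Y,F)=\operatorname{Im}z\,\|P_+Y\|^2+\operatorname{Im}\omega\,\|P_-Y\|^2.\tag{3.3}$$
A similar identity holds for the adjoint. This gives invertibility and the bound in (3.2). The identity in (3.2) is the compression of $G(z,\omega)-G(z',\omega)=(z-z')G(z,\omega)P_+G(z',\omega)$. Finally, $\mathcal D_{m,c}-z=S_c(K_m-zP_+-zc^{-2}P_-)S_c$. ∎

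### 3.2. Point interactions on an interval

Let $V\in L^1_{\rm loc}[0,\ell)$ be real and $\Lambda_n\in SL(2,\mathbb R)$. The set $X$ may also be empty. Define $K$ in $L^2(0,\ell)\oplus L^2(0,\ell)$ by
$$K(u,w)=(-w'+Vu,\ u'),\qquad w(0)=0,\qquad\binom uw(x_n+)=\Lambda_n\binom uw(x_n-),\tag{3.4}$$
on the maximal domain. Take $V=0$ and
$$\Lambda_n=\begin{pmatrix}1&0\\\alpha_n&1\end{pmatrix}\qquad\text{or}\qquad\Lambda_n=\begin{pmatrix}1&\beta_n\\0&1\end{pmatrix}.$$
Then the unitary map $(f_1,f_2)\mapsto(f_1,if_2)$ turns the maximal realization of $D^c_{X,\alpha}-c^2/2$, respectively $D^c_{X,\beta}-c^2/2$, into $\mathcal D_{1/2,c}$.

Let $\mathbf u=(u_1,u_2)^\top$ be a real solution of $-\mathbf u''+V\mathbf u=0$ such that each pair $(u_j,u_j')$ satisfies the interface conditions and $\mathbf u\wedge\mathbf u'=1$. Let $\Phi$ be the matrix with rows $\mathbf u^\top$ and $\mathbf u'^\top$. Then $\Phi^\top J\Phi=J$. The substitution $(u,w)^\top=\Phi C$ removes the interface conditions and transforms
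$$-w'+Vu=zu,\qquad u'=(1+\varepsilon)w\tag{3.5}$$
into
$$JC'=(z\,\mathbf u\mathbf u^\top+\varepsilon\,\mathbf u'\mathbf u'^\top)\,C.\tag{3.6}$$
For $\varepsilon=z/c^2$, system (3.5) is the eigenvalue equation of $\mathcal D_{1/2,c}$ for the vector $(u,w/c)$. So this operator is unitarily equivalent to the canonical system with Hamiltonian
$$\mathsf H_c=\mathbf u\mathbf u^\top+c^{-2}\,\mathbf u'\mathbf u'^\top.$$
Consequently $K$ is self-adjoint if and only if
$$\int_0^\ell(|\mathbf u|^2+|\mathbf u'|^2)\,dx=\infty.\tag{3.7}$$
We assume (3.7) from now on. It is automatic for $\ell=\infty$, since $|\mathbf u||\mathbf u'|\ge1$.

Condition (A) holds. Indeed, $H_m$ contains the compactly supported part of the Sturm–Liouville operator $-\frac1{2m}\frac{d^2}{dx^2}+V$ with $w=u'/2m$. Also, $K_m(0,w)=0$ forces $2mw=0$.

### 3.3. Operators in $\mathbb R^3$

Let $V\in L^\infty_{\rm loc}(\mathbb R^3)$ and $\mathbf A\in C^1(\mathbb R^3;\mathbb R^3)$ be real. Put $\Pi=\sigma\cdot(-i\nabla-\mathbf A)$, where $\sigma$ is the vector of Pauli matrices. With $\mathfrak H_\pm=L^2(\mathbb R^3;\mathbb C^2)$, set
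$$K=\begin{pmatrix}V&\Pi\\\Pi&0\end{pmatrix},\qquad\text{so that}\qquad\mathcal D_{m,c}=\begin{pmatrix}V&c\Pi\\c\Pi&-2mc^2\end{pmatrix}.\tag{3.8}$$
Like the interactions $\alpha_n$, the potential acts on the large component.

The operator $K$ is essentially self-adjoint on $C_0^\infty$. Indeed, a solution $Y\in L^2$ of $K^*Y=\pm iY$ lies in $W^{1,2}_{\rm loc}$. Pair the equation with $\chi(x/R)^2Y$, where $\chi$ is a cut-off function, and take imaginary parts. This gives $\|\chi(\cdot/R)Y\|^2\le CR^{-1}\|Y\|^2$, so $Y=0$.

On $C_0^\infty$ the operator $H_m$ equals the Pauli operator $\Pi^2/2m+V$, and (A) follows as before. More generally, (A) holds for every self-adjoint extension of (3.8) from $C_0^\infty(\Omega)$, where $\Omega$ is open and $V\in L^2_{\rm loc}(\Omega)$. This includes shell interactions and boundary conditions that are independent of $c$ in the variables $(u,w)$.

## 4. Non-relativistic limit for general realizations

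### 4.1. Existence for almost every mass

We say that *the non-relativistic limit exists at mass $m$ and equals $H$* if $H$ is maximal accumulative in $\mathfrak H_+$ and, as $c\to\infty$,
$$\|P_+(\mathcal D_{m,c}-z)^{-1}f-(H-z)^{-1}f\|\to0,\qquad f\in\mathfrak H_+,\ z\in\mathbb C_+.$$

**Lemma 4.1.** *For every $m>0$ and $z\in\mathbb C_+$ the following limits hold in norm as $c\to\infty$.*

*(i) $(\mathcal D_{m,c}-z)^{-1}(H_m-z)u\to u$ for $u\in\operatorname{dom}H_m$.*

*(ii) $(\mathcal D_{m,c}-z)^{-1}g\to0$ for $g\in\mathfrak H_-$.*

*Proof.* (i) If $K_m(u,w)=(H_mu,0)$, then
$$(\mathcal D_{m,c}-z)(u,w/c)=((H_m-z)u,\,-zw/c).$$
Apply the resolvent.

(ii) Write $(\mathcal D_{m,c}-z)^{-1}g=(cu_c,w_c)$. This vector is bounded in $c$, so $u_c\to0$. By (3.1),
$$K_m(u_c,w_c)=\big(zu_c,\ c^{-2}(g+zw_c)\big)\to0 .$$
Every weak cluster point of $(u_c,w_c)$ therefore lies in $\ker K_m\cap\mathfrak H_-=\{0\}$. Hence
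$$\operatorname{Im}z\,\|(\mathcal D_{m,c}-z)^{-1}g\|^2=\operatorname{Im}(w_c,g)\to0.\qquad∎$$

**Theorem 4.2.** *Let $K$ be a self-adjoint operator satisfying (A).*

*(i) The non-relativistic limit exists for almost every $m>0$.*

*(ii) It exists, and equals $\overline{H_m}$, whenever $H_m$ is essentially self-adjoint.*

*(iii) Suppose that the limit exists at mass $m$ and equals $H$. Then $H\supset H_m$, and*
$$(\mathcal D_{m,c}-z)^{-1}\to(H-z)^{-1}\oplus0\quad\text{weakly},\qquad z\in\mathbb C_+.\tag{4.1}$$
*The convergence in (4.1) is strong if and only if $H$ is symmetric. Moreover, for $f\in\mathfrak H_+$ and locally uniformly in $t\ge0$,*
$$\|P_+e^{-it\mathcal D_{m,c}}f-e^{-itH}f\|\to0,\qquad\|P_-e^{-it\mathcal D_{m,c}}f\|^2\to\|f\|^2-\|e^{-itH}f\|^2.\tag{4.2}$$

*Proof.* (i) Apply Fatou's theorem to $\omega\mapsto N(i,\omega)f$ for $f$ in a countable dense set. For almost every $m$, the operator $N(i,\omega)$ converges strongly as $\omega\to2m$ non-tangentially. Fix such an $m$. By (3.2),
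$$N(z,\omega)=\sum_{k\ge0}(z-z_0)^kN(z_0,\omega)^{k+1},\qquad|z-z_0|<\operatorname{Im}z_0,$$
with a geometric majorant independent of $\omega$. Strong convergence therefore spreads from $z=i$ to all $z\in\mathbb C_+$.

The limit $R(z)$ satisfies the resolvent identity and the bound $\|R(z)\|\le1/\operatorname{Im}z$. The point $\omega=2m+z/c^2$ tends to $2m$ along a ray in $\mathbb C_+$. So (3.1) gives $P_+(\mathcal D_{m,c}-z)^{-1}f\to R(z)f$ for $f\in\mathfrak H_+$.

By Lemma 4.1(i), $R(z)(H_m-z)u=u$ on $\operatorname{dom}H_m$. Hence $-iyR(iy)\to I$ strongly as $y\to\infty$. The kernel and the range of $R(z)$ do not depend on $z$, so the kernel is trivial and the range is dense. Thus $R(z)=(H-z)^{-1}$ with $H$ maximal accumulative.

(ii) This follows from Lemma 4.1(i), since $\operatorname{ran}(H_m-z)$ is dense.

(iii) The inclusion follows from Lemma 4.1(i). Resolvents of self-adjoint operators are normal, so Lemma 4.1(ii) also holds with $\bar z$ in place of $z$. This gives (4.1).

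For $f\in\mathfrak H_+$ and $u=(H-z)^{-1}f$ we have
$$\|(\mathcal D_{m,c}-z)^{-1}f\|^2=\frac{\operatorname{Im}((\mathcal D_{m,c}-z)^{-1}f,f)}{\operatorname{Im}z}\longrightarrow\|u\|^2-\frac{\operatorname{Im}(Hu,u)}{\operatorname{Im}z}.$$
So (4.1) is strong exactly when $H$ is symmetric. Finally, (4.2) follows from Lemma 2.1 and the unitarity of $e^{-it\mathcal D_{m,c}}$. ∎

**Corollary 4.3.** *For every real $V\in L^\infty_{\rm loc}(\mathbb R^3)$ and every $\mathbf A\in C^1$, the operators (3.8) have a non-relativistic limit for almost every mass. If $\mathbf A=0$ and $V$ is positively homogeneous of degree $\kappa>0$, the limit exists for every mass.*

*Proof.* Only the second claim needs proof. Dilation by $\rho>0$ transforms $\mathcal D_{m,c}$ into $\rho^\kappa\mathcal D_{m',c'}$, where $m'=\rho^{\kappa+2}m$ and $c'=\rho^{-\kappa-1}c$. The set of masses at which the limit exists is thus non-empty and invariant under dilations. ∎

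**Remark 4.4.** Let $\mathbf A=0$ and let $V$ be continuous. Then $N(z,\omega)$ inverts $-\omega^{-1}\Delta+V-z$ on $C_0^\infty$. A cut-off argument like that of Section 3.3 shows that this operator has dense range. So $N(\cdot,\omega)$ is the resolvent of the Schrödinger operator with complex mass $\omega/2$.

Nelson [17] defines the Feynman integral as the non-tangential limit of the corresponding semigroups. For almost every mass it therefore coincides, on each spin component, with $e^{-itH}$. In this sense Nelson's possibly non-unitary dynamics is the limit of a unitary relativistic one.

### 4.2. Uniform convergence

**Theorem 4.5.** *Fix $m>0$, and consider the estimate*
$$\|w\|\le C\big(\|u\|+\|K_m(u,w)\|\big),\qquad(u,w)\in\operatorname{dom}K.\tag{4.3}$$

*(i) If (4.3) holds for some $C$, then $H_m$ is self-adjoint. For $z\in\mathbb C_+$, the resolvent $(\mathcal D_{m,c}-z)^{-1}$ is norm holomorphic in $1/c$ near $0$. It differs from $(H_m-z)^{-1}\oplus0$ by $O(1/c)$.*

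*(ii) Otherwise $\|P_-(\mathcal D_{m,c}-z)^{-1}P_-\|\ge1/|z|$ for all $c>0$ and $z\in\mathbb C_+$. The resolvent then has no norm limit along any sequence $c_n\to\infty$.*

*Proof.* Put $T_z=K_m-zP_+$, so that $T_z^*=T_{\bar z}$.

(i) For non-real $z$ and $Y=(u,w)$ we have $|\operatorname{Im}z|\,\|u\|^2\le\|T_zY\|\|Y\|$. Together with (4.3), this gives $\|Y\|\le C_z\|T_zY\|$. Hence $T_z$ and $T_{\bar z}$ are boundedly invertible. In particular $H_m-z$ and $H_m-\bar z$ are onto, so $H_m$ is self-adjoint. The remaining claims follow from
$$(\mathcal D_{m,c}-z)^{-1}=(P_++c^{-1}P_-)(T_z-zc^{-2}P_-)^{-1}(P_++c^{-1}P_-).$$

(ii) Write $G=G(z,2m+z/c^2)$. Then $T_z=G^{-1}(I+zc^{-2}GP_-)$. The second factor is invertible whenever $I+zc^{-2}P_-GP_-$ is. By (3.1), $c^{-2}P_-GP_-=P_-(\mathcal D_{m,c}-z)^{-1}P_-$.

If this operator had norm less than $1/|z|$, then $T_z$ would be boundedly invertible, and (4.3) would follow. So its norm is at least $1/|z|$. Since it tends to zero strongly by Lemma 4.1(ii), it has no norm limit. ∎

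**Corollary 4.6.** *Let $X\subset\mathbb R_+$ be arbitrary, with $x_n\to\infty$. If $\alpha_n\ge0$ for all $n$, then (1.1) holds in norm with error $O(1/c)$. The same is true for $D^c_{X,\beta}$ if $\beta_n\ge0$ for all $n$.*

*Proof.* Compactly supported vectors form a core for $K$. For such a vector put $(F_1,F_2)=K_{1/2}(u,w)$. Integration by parts gives
$$\operatorname{Re}\big[(F_1,u)-(F_2,w)\big]=\|w\|^2+\sum_n\alpha_n|u(x_n)|^2.$$
In the second case the sum is replaced by $\sum_n\beta_n|w(x_n)|^2$. This implies (4.3). ∎

## 5. Gesztesy–Šeba realizations

### 5.1. A criterion for convergence

We work in the setting of Section 3.2 with $m=1/2$, and write $\mathcal D_c=\mathcal D_{1/2,c}$. If $\int_0^\ell|\mathbf u|^2=\infty$, the Schrödinger operator is in the limit point case, and Theorem 4.2(ii) applies. It remains to treat the case
$$\int_0^\ell|\mathbf u|^2\,dx<\infty,\qquad\int_0^\ell|\mathbf u'|^2\,dx=\infty.\tag{5.1}$$

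For $u$ in the maximal domain of the Schrödinger operator, with $u'(0)=0$, the limit $\Gamma u=\lim_{x\to\ell}\Phi^{-1}(u,u')^\top$ exists. For $\tau\in\widehat{\mathbb C}_+$, let $H^\tau$ be the restriction to those $u$ for which $\Gamma u$ vanishes or has slope $\tau$. Equivalently, the Wronskian of $u$ with $u_1+\tau u_2$ (with $u_2$ if $\tau=\infty$) tends to $0$ at $\ell$.

The operator $H^\tau$ is maximal accumulative. It is self-adjoint exactly when $\tau\in\mathbb R\cup\{\infty\}$. The families $(H^{\tau(z)}-z)^{-1}$, $\tau\in\mathcal N$, are the generalized resolvents of the minimal operator [7].

Let $\mathsf B(x)=\int_0^x\mathbf u'\mathbf u'^\top$ be as in (1.2), and let $q$ be the Weyl function of the Hamiltonian $\mathbf u'\mathbf u'^\top$.

**Theorem 5.1.** *Assume (5.1).*

*(i) Let $c_n\to\infty$. The resolvents $(\mathcal D_{c_n}-z)^{-1}$ converge weakly for all $z\in\mathbb C_+$ if and only if $q(\cdot/c_n^2)$ converges to some $\tau\in\mathcal N$. In that case*
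$$\|P_+(\mathcal D_{c_n}-z)^{-1}f-(H^{\tau(z)}-z)^{-1}f\|\to0,\qquad f\in\mathfrak H_+.\tag{5.2}$$

*(ii) The following are equivalent:*

- *(a) $(\mathcal D_c-z)^{-1}$ converges weakly as $c\to\infty$ for one $z\in\mathbb C_+$;*
- *(b) the limit $\mathsf G=\lim_{x\to\ell}\mathsf B(x)/\operatorname{tr}\mathsf B(x)$ exists;*
- *(c) the non-relativistic limit exists.*

*(iii) If these conditions hold, the limit is $H^\tau$ with $\tau$ given by (2.4). It is self-adjoint if and only if $\det\mathsf G=0$.*

*Proof.* Replacing $\mathbf u$ by $M\mathbf u$ with $M\in SL(2,\mathbb R)$ turns $\mathsf B$ into $M\mathsf BM^\top$ and acts on all slopes by the same Möbius map. So we may assume $\Phi(0)=I$.

*Step 1: reduction to Weyl functions.* Let $M_c=q_{\mathsf H_c}$. Let $u^0_c,u^1_c$ be the first components of the solutions of (3.5), with $\varepsilon=z/c^2$, whose initial values are $(1,0)$ and $(0,1)$. The kernel of $P_+(\mathcal D_c-z)^{-1}P_+$ is
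$$-u_c^0(\min(x,y))\;\big(u_c^1+M_c(z)^{-1}u_c^0\big)(\max(x,y)).\tag{5.3}$$
The kernel of $(H^\tau-z)^{-1}$ is given by the same formula with $c=\infty$ and with $M_c(z)$ replaced by $\mathcal U_z(\tau)$. Here $\mathcal U_z(\tau)$ is the slope at $0$ of the solution of $JC'=z\mathbf u\mathbf u^\top C$ that has slope $\tau$ at $\ell$. The map $\mathcal U_z$ is a Möbius transformation, and it sends $\widehat{\mathbb C}_+$ into $\mathbb C_+$.

The functions $u_c^0,u_c^1$ converge locally uniformly as $c\to\infty$. The other three blocks of the resolvent tend to zero weakly, by Lemma 4.1(ii). Hence, along any sequence, the resolvent converges weakly if and only if $M_c(z)^{-1}$ converges in $\mathbb C$.

*Step 2: comparison.* Put $\mathsf A(x)=\int_0^x\mathbf u\mathbf u^\top$. Let $\widetilde{\mathsf H}_c$ be the Hamiltonian consisting of $\mathbf u\mathbf u^\top$ on $(0,\ell)$ followed by $c^{-2}\mathbf u'\mathbf u'^\top$ on a second copy of $(0,\ell)$. Its Weyl function is $\mathcal U_z(q(z/c^2))$.

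Choose $y_c\to\ell$ so slowly that $c^{-2}\mathsf B(y_c)\to0$. The primitive $\mathsf A(x)+c^{-2}\mathsf B(x)$ of $\mathsf H_c$ then equals
$$\mathsf A(x)+o(1)\quad(x\le y_c),\qquad\mathsf A(\ell)+c^{-2}\mathsf B(x)+o(1)\quad(x\ge y_c),$$
uniformly in $x$. The main terms lie on the primitive of $\widetilde{\mathsf H}_c$. Both curves are $1$-Lipschitz functions of their trace, so the normalized primitives differ by $o(1)$ uniformly. The map in Theorem 2.2 is uniformly continuous. Therefore
$$\operatorname{dist}\big(M_c(z),\ \mathcal U_z(q(z/c^2))\big)\to0\tag{5.4}$$
in the chordal metric. With Step 1 and the compactness of $\mathcal N$, this proves (i), except that (5.2) is so far only a weak limit.

*Step 3: convergence in norm.* Suppose $q(\cdot/c^2)\to\tau$ along a sequence. By Theorem 2.2 the normalized $\mathsf H_c$ converge in $\mathbb H$. Let $C_c$ be the Weyl solution with $C_c(0)=(1,M_c(z))^\top$. In the trace variable $t$, it converges locally uniformly to the Weyl solution of the limiting system.

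Given $\delta>0$, identity (2.3) for the limiting system provides $L$ such that, for large $c$, $\operatorname{Im}(\overline{C_{c,1}}C_{c,2})<\delta$ at $t=L$. Applying (2.3) to $\mathsf H_c$, we obtain for $u_c=\mathbf u^\top C_c$
$$\int_y^\ell|u_c|^2\,dx\le\frac\delta{\operatorname{Im}z}+\sup_{t\le L}|C_c(t)|^2\int_y^\ell|\mathbf u|^2\,dx .$$
By (5.1) the tails of $u_c$ are uniformly small. Hence $u_c$ converges in $L^2$. Formula (5.3) now gives (5.2) for compactly supported $f$, and so for all $f$.

*Step 4: the full limit.* Let $\mathsf P$ be the normalized primitive of $\mathbf u'\mathbf u'^\top$, so that $\mathsf P(\operatorname{tr}\mathsf B(x))=\mathsf B(x)$. Then $q(\cdot/c^2)$ is the Weyl function of the Hamiltonian with primitive
$$\mathsf P_c(t)=c^{-2}\mathsf P(c^2t).\tag{5.5}$$
If (b) holds, then $\mathsf P_c(t)\to t\mathsf G$ locally uniformly. So $q(\cdot/c^2)\to\tau(\mathsf G)$, and (i) yields (c) and (iii). Theorem 4.2(iii) shows that (c) implies (a).

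Finally, assume (a). By Step 1 and (5.4), $q$ has a limit $\tau$ along a ray ending at $0$. By Lindelöf's theorem, $q(\cdot/c^2)$ converges to the constant $\tau$. Theorem 2.2 gives $\mathsf P_c(1)\to\mathsf G$, where $\tau(\mathsf G)=\tau$. This is (b). ∎

For $D^c_{X,\beta}$ one may take $\mathbf u=(1,\ x+\sum_{x_n<x}\beta_n)^\top$, and then (5.1) never holds. So the analogue of (1.1) is valid on any interval, as soon as $D^c_{X,\beta}$ is self-adjoint.

### 5.2. Dependence on the coupling constant

Let $\ell=\infty$. For $\lambda\in\mathbb C_+$, the equation of the indefinite string
$$-\psi''+\lambda\sum_n\alpha_n\delta(x-x_n)\,\psi=0\tag{5.6}$$
has, up to a factor, one solution with $\psi'\in L^2(\mathbb R_+)$. Its Weyl function $\mathfrak n(\lambda)=\psi'(0)/(\lambda\psi(0))$ belongs to $\mathcal N$ [8].

**Corollary 5.2.** *Let $X$ and $\alpha$ be arbitrary.*

*(i) The non-relativistic limit of $D^c_{X,g\alpha}$ exists for almost every $g\in\mathbb R$.*

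*(ii) Let $g>0$ be such that $H_{X,g\alpha}$ is not self-adjoint. The limit exists if and only if $\mathfrak n(g+i0)$ exists in $\widehat{\mathbb C}_+$. In the basis with $\Phi(0)=I$, it equals $H^\tau$ with $\tau=g\,\mathfrak n(g+i0)$.*

*In particular, for almost every such $g$, the limit is non-unitary exactly when $g$ lies in the essential support of the absolutely continuous spectrum of the string (5.6).*

*Proof.* (i) The operator $2m\mathcal D_{m,c}$ with strengths $\alpha$ equals $\mathcal D_{1/2,\,2mc}$ with strengths $2m\alpha$. Apply Theorem 4.2 to $\alpha$ and to $-\alpha$.

(ii) For the strengths $g\alpha$, system (3.5) with $z=0$ is (5.6) with $\lambda=g(1+\varepsilon)$. By (3.6), $q(\varepsilon)=g\,\mathfrak n(g(1+\varepsilon))$. Now apply Theorem 5.1. ∎

### 5.3. Examples

The following construction produces point interactions with prescribed zero-energy solutions.

**Lemma 5.3.** *Let $\mathbf a_0,\mathbf a_1,\dots\in\mathbb R^2$ satisfy $d_n:=\mathbf a_{n-1}\wedge\mathbf a_n>0$. Put $x_n=d_1+\dots+d_n$, and let $\mathbf u$ be piecewise linear with $\mathbf u(x_n)=\mathbf a_n$. Then $\mathbf u$ is a zero-energy solution with Wronskian $1$ for a unique real sequence $\alpha$, and*
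$$\mathsf B(x_n)=\sum_{k\le n}\frac{(\mathbf a_k-\mathbf a_{k-1})(\mathbf a_k-\mathbf a_{k-1})^\top}{d_k},\qquad\int_0^\ell|\mathbf u|^2\asymp\sum_nd_n\big(|\mathbf a_{n-1}|^2+|\mathbf a_n|^2\big).$$

*Proof.* On each interval $\mathbf u\wedge\mathbf u'=1$. Hence the jump of $\mathbf u'$ at $x_n$ is a multiple $\alpha_n\mathbf a_n$ of $\mathbf a_n$. The two formulas follow by integration. ∎

We shall also use that the vectors $\mathbf v_n=(J^n-J^{n-1})e_1$ satisfy
$$\mathbf v_n\mathbf v_n^\top+\mathbf v_{n+1}\mathbf v_{n+1}^\top=2I.\tag{5.7}$$

**Example 5.4.** Let $d_n=n^{-\gamma}$ and $\alpha_n=-n^\gamma-(n+1)^\gamma$, with $\gamma>0$. The case $\gamma=1$ is the example from [19].

These data arise from Lemma 5.3 with $\mathbf a_n=r_nJ^ne_1$ and $r_{n-1}r_n=d_n$. Since $r_{n+1}/r_{n-1}=(n/(n+1))^\gamma$, the sequence $n^{\gamma/2}r_n$ converges along even $n$ and along odd $n$. The product of the two limits is $1$, and we choose $r_0$ so that both equal $1$. Then
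$$\int_0^\ell|\mathbf u|^2\asymp\sum_nn^{-2\gamma},\qquad\mathsf B(x_n)=nI+o(n).$$

(i) Let $\gamma>1/2$. Then (5.1) holds and $\mathsf G=I/2$. The limit exists and is the non-self-adjoint operator $H^\tau$ with $\tau=i$. By (4.2), for some $f$ and $t$ the lower component of $e^{-it\mathcal D_c}f$ does not tend to zero.

(ii) Let $\gamma\le1/2$. Then $H_{X,\alpha}$ is self-adjoint and (1.1) holds, but not in norm. To see this, take $(u,w)=\chi(x/R)(u_1,u_1')$ with $0\ne\chi\in C_0^\infty(1,2)$. On $(x_{n-1},x_n)$ we have $|u_1|\lesssim n^{-\gamma/2}$ and $|u_1'|\asymp n^{\gamma/2}$. Also $K_{1/2}(u,w)=R^{-1}\chi'(x/R)(-u_1',u_1)$. So (4.3) fails as $R\to\infty$.

**Example 5.5.** Let $\ell=1$, $X=\varnothing$ and $V=-(\frac14+\nu^2)(1-x)^{-2}$ with $\nu>0$. Put $\psi=(1-x)^{1/2-i\nu}$ and $\mathbf u=\nu^{-1/2}(\operatorname{Re}\psi,\operatorname{Im}\psi)^\top$. Then $\int_0^x\psi'^2$ is bounded, while $\int_0^x|\psi'|^2\to\infty$. Hence $\mathsf G=I/2$. The limit imposes the behaviour $\psi$ at the singularity. This is the absorbing condition for the fall to the centre (cf. [17]).

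The words "almost every" cannot be removed from Theorem 4.2.

**Theorem 5.6.** *There exist $X$ and $\alpha$ on the half-line such that (5.1) holds and every $\tau\in\mathcal N$ occurs in (5.2) for some sequence $c_n\to\infty$. In particular, every self-adjoint extension of $H_{X,\alpha}$ is a strong resolvent limit of the operators $\mathcal D_c$ along a sequence.*

*Proof.* Let $M_n\in SL(2,\mathbb R)$ satisfy
$$\|M_n^{-1}M_{n-1}-I\|\le\tfrac12,\qquad M_n^{-1}M_{n-1}\to I,\qquad\|M_n\|^4\le n+1.\tag{5.8}$$
Apply Lemma 5.3 to $\mathbf a_n=(n+1)^{-1/2}M_nJ^ne_1$. Then $d_n>0$ and $d_n\sim1/n$, so $\ell=\infty$. Also $\int|\mathbf u|^2\lesssim\sum n^{-3/2}<\infty$.

The $n$-th increment of $\mathsf B$ is $M_n(\mathbf v_n\mathbf v_n^\top+o(1))M_n^\top$. By (5.7) and (5.8),
$$\mathsf B(x)=\sum_{k\le n}M_kM_k^\top+o\Big(\sum_{k\le n}\|M_k\|^2\Big),\qquad x_{n-1}\le x\le x_n.\tag{5.9}$$
The error term disappears under the rescaling (5.5) as $c\to\infty$.

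Choose step functions $\mathsf H_j\in\mathbb H$, each with finitely many positive definite values, such that every element of $\mathbb H$ is the limit of a subsequence. Each value of $\mathsf H_j$ is a multiple of $MM^\top$ for some $M\in SL(2,\mathbb R)$. We construct $\{M_n\}$ in stages, starting from $M_0=I$.

At stage $j$, join the last matrix already chosen to the matrices representing the successive values of $\mathsf H_j$ on $(0,j)$. Since $SL(2,\mathbb R)$ is connected, this can be done by a finite chain whose consecutive terms $M,M'$ satisfy $\|M'^{-1}M-I\|\le1/(2j)$. First repeat the last matrix until the index exceeds the fourth power of every norm in the chain. Then run through the chain. At each value of $\mathsf H_j$, pause until the trace of the sum in (5.9) has grown by $c_j^2$ times the length of the corresponding step, up to one term.

All terms outside these pauses, including those of earlier stages, contribute an amount independent of $c_j$. So for $c_j\ge j$ large enough, the sum rescaled as in (5.5) is within $1/j$ of the primitive of $\mathsf H_j$ on $(0,j)$. Condition (5.8) holds by construction.

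Thus the primitive of every element of $\mathbb H$ is a cluster point of $\mathsf P_c$. By Theorem 2.2, every $\tau\in\mathcal N$ is a cluster point of $q(\cdot/c^2)$. Theorem 5.1(i) gives (5.2). For a constant $\tau\in\mathbb R\cup\{\infty\}$, the norm computation in the proof of Theorem 4.2(iii) shows that the whole resolvent converges strongly. ∎

## 6. Electrostatic potentials

Unitarity is also lost for the usual electrostatic coupling. Let $U$ be real, locally bounded on $[0,\infty)$ and of class $C^2$ for large $x$. Assume that $U(x)\to+\infty$ and
$$\int^\infty\big(U^{-1/2}+|U''|U^{-3/2}+U'^2U^{-5/2}\big)\,dx<\infty.\tag{6.1}$$
Examples are $U=x^\kappa$ with $\kappa>2$, and $U=e^x$. Let $\mathcal E_c$ be one of the self-adjoint operators
$$D^c-\frac{c^2}2-U\ \ \text{on }\mathbb R_+\text{ with }f_2(0)=0,\qquad\begin{pmatrix}0&-ic\,\sigma\cdot\nabla\\-ic\,\sigma\cdot\nabla&-c^2\end{pmatrix}-U(|x|)\ \ \text{on }\mathbb R^3 .$$

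The proof below shows that each radial zero-energy Schrödinger equation has an outgoing solution $\psi\sim U^{-1/4}\exp(i\int^xU^{1/2})$. Let $H_{\rm out}$ be the realization of $-\Delta-U$ in which, in each partial wave, the Wronskian with $\psi$ vanishes at infinity. On the half-line we also impose $u'(0)=0$.

**Theorem 6.1.** *The operator $H_{\rm out}$ is maximal accumulative and not symmetric. As $c\to\infty$,*
$$(\mathcal E_c-z)^{-1}\to(H_{\rm out}-z)^{-1}\oplus0,\qquad P_+e^{-it\mathcal E_c}f\to e^{-itH_{\rm out}}f$$
*weakly, for $z\in\mathbb C_+$, $t\ge0$ and $f\in\mathfrak H_+$.*

*Proof.* Put $\eta=c^{-2}\in[0,1]$, $a=z+U$ and $b=1+\eta a$. In each partial wave [21, §4.6], the eigenvalue equation for the vector $(u,w/c)$ is
$$u'=bw-\frac jxu,\qquad w'=-au+\frac jxw .$$
Here $j=0$ on the half-line and $j\in\mathbb Z\setminus\{0\}$ in $\mathbb R^3$. We carry out the classical WKB construction uniformly in $\eta$.

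For large $x$ put $\zeta=(a/b)^{1/2}$ and $k=(ab)^{1/2}$, with principal branches. Then $\operatorname{Im}k\ge0$, $|k|\gtrsim U^{1/2}$ and $|k'/k|\lesssim|U'|/U$. The variables $Z_{1,2}=\zeta^{1/2}u\mp i\zeta^{-1/2}w$ satisfy
$$Z'=k\begin{pmatrix}i&s\\s&-i\end{pmatrix}Z,\qquad s=\frac{U'}{4k^3}-\frac j{xk}.$$
By (6.1), $U'U^{-3/2}$ has a limit at infinity. This limit is $0$, because $\int^\infty U'U^{-3/2}$ converges. Hence $s\to0$ uniformly in $\eta$. Moreover,
$$|s'|+|k||s|^2\lesssim h:=|U''|U^{-3/2}+U'^2U^{-5/2}+x^{-2}U^{-1/2},$$
and $h$ is integrable at infinity. Substitute
$$Z=e^{i\int_{x_*}^xk}\begin{pmatrix}1&is/2\\-is/2&1\end{pmatrix}y,$$
with $x_*$ large and independent of $\eta$. We get $y'=\operatorname{diag}(0,-2ik)\,y+Ry$ with $|R|\lesssim h$. The Volterra equation
$$y(x)=e_1-\int_x^\infty\operatorname{diag}\big(1,e^{2i\int_x^tk}\big)R(t)y(t)\,dt$$
has a unique bounded solution, and $y(x)\to e_1$. By dominated convergence, $y$ is continuous in $\eta\in[0,1]$.

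The resulting solution satisfies
$$|u|^2+\eta|w|^2\lesssim(|\zeta|^{-1}+\eta|\zeta|)\,e^{-2\int_{x_*}^x\operatorname{Im}k}.$$
Since $\operatorname{Im}(ab)=\operatorname{Im}z\,(\operatorname{Re}b+\eta\operatorname{Re}a)$, we have $\operatorname{Im}k\gtrsim|\zeta|^{-1}+\eta|\zeta|$ for fixed $z\in\mathbb C_+$. So the right-hand side is integrable. For $\eta>0$ we have therefore constructed the Weyl solution of $\mathcal E_c$ at infinity.

The construction also works for $\eta=0$, $z=0$, where it gives $\psi$, up to a constant factor. By (6.1), $\psi$ and $\bar\psi$ are square integrable at infinity, and the constant $\operatorname{Im}(\bar\psi\psi')$ is positive. Hence in each partial wave $H_{\rm out}$ is an operator $H^\tau$ with $\operatorname{Im}\tau>0$.

For $\eta=0$ and $z\in\mathbb C_+$, the component $Z_1$ is bounded, $Z_2\to0$ and $\zeta/U^{1/2}\to1$. The same holds for $\psi$. So the Wronskian of our solution with $\psi$ tends to zero, and it is the Weyl solution of $H_{\rm out}$.

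The solution that is regular at $x=0$ also solves a Volterra equation and is continuous in $\eta$. Therefore the Green's matrix of $\mathcal E_c$ converges locally uniformly to that of $H_{\rm out}$ in the upper left entry. The other entries carry factors $c^{-1}$ or $c^{-2}$ and tend to zero. Since the resolvents are uniformly bounded, they converge weakly. Lemma 2.1 gives the convergence of the dynamics. ∎
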